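\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\kk}{\mathfrak k}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\title{On the congruence invariants of quiver mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the invariants of quiver mutation which depend only on the exchange matrix modulo an integer. The answer holds for every quiver and every modulus. It is expressed in terms of an order of matrices attached to the quiver and, for even moduli, of groups generated by transvections over the field with two elements. We deduce an explicit complete list of such invariants for primitive quivers, and an algorithm which decides whether two arbitrary quivers are separated by one of them.
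\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Quiver mutation is the combinatorial rule on which the cluster algebras of Fomin and Zelevinsky \cite{FZ} are built. In order to prove that two quivers are mutation-equivalent, it is enough to exhibit a sequence of mutations. In order to prove that they are not, one usually needs an invariant, and finding invariants is a basic problem of the theory, see \cite[Chapter 2]{FWZ}.

Few of them are known. The classical ones are the Smith normal form of the exchange matrix, whose invariance follows from the matrix form of mutation given in \cite{BFZ}, and the greatest common divisors of its rows. More recently, Casals found a binary invariant \cite{Casals}, and Seven and \"Unal obtained invariants from symmetric companions of the exchange matrix modulo $4$ \cite{SU}. The finer invariants of Fomin and Neville \cite{FN} are of another nature, since they require the quiver to carry a totally proper cyclic ordering.

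Apart from these last ones, all the above invariants can be read from the residues of the exchange matrix modulo various integers. Let us call \emph{congruence invariant} a mutation invariant which depends only on the residue modulo some fixed $m$. The works just quoted construct particular congruence invariants. To the best of our knowledge, the problem of finding all of them has remained open.

In this article, we solve this problem for all quivers and all moduli. With an exchange matrix $B$, we associate the ring $\OO(B)$ generated by $B$ and the diagonal matrices, and a group $G(B)$ of units of this ring defined by congruences on principal minors (Definition \ref{defi:order}). For odd $m$, we prove that two quivers have the same invariants modulo $m$ if and only if, modulo $m$, they have the same ring and, up to changes of signs, they lie in the same orbit of this group. For even $m$, there are exactly two further conditions, and both of them are conditions over $\F_2$ (Theorem \ref{theorem:main}).

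When the quiver remains connected modulo every prime, the complete list reduces to the Smith normal form, the class modulo $2$ and one further number (Corollary \ref{corol:primitive}). Other quivers have more invariants (Example \ref{exmp:cycle}). In all cases, one can decide whether two given quivers are separated by a congruence invariant, although infinitely many moduli are involved (Corollary \ref{corol:decidable}).

Modulo $m$, mutations generate the same equivalence relation as certain elementary changes of basis in a module with an alternating form. These changes of basis, and the associated groups of transvections, were studied for connected bases by Brown and Humphries over fields \cite{BH1,BH2}, and by Janssen in his classification of vanishing lattices over $\F_2$ and over $\Z$ \cite{J1,J2}, see also \cite{SSVZ,Seven}. The connected case over a prime field is thus essentially known. The main work here concerns the quivers which fall into several blocks modulo a prime $p$. We cut such a quiver into its blocks, and we determine how much of the way in which they are glued is remembered modulo the higher powers of $p$.

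We proceed as follows. After fixing some notations, we define in Section \ref{section:invariants} the congruence invariants, the ring $\OO(B)$ and the group $G(B)$. Section \ref{section:reduction} reduces the problem modulo $p^N$ to a problem over $\F_p$. Section \ref{section:field} treats a single block, and Section \ref{section:gluing} treats the gluing of the blocks and contains the classification. The applications are collected in Section \ref{section:applications}.

\section*{Notations}
We fix $n\geq 1$ and we set $[n]=\{1,\ldots,n\}$. A \emph{quiver} is identified with its exchange matrix, that is, with a skew-symmetric matrix $B=(b_{ij})\in M_n(\Z)$. Vertices are labelled. The corresponding statements for unlabelled quivers are obtained by allowing a permutation of $[n]$. For $a\in\Z$, we set $[a]_+=\max(a,0)$. If $g$ is a square matrix and $I\subset[n]$, then $g[I]$ denotes the principal submatrix indexed by $I$.

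Let $R$ be a commutative ring and let $V$ be a free $R$-module of rank $n$ with an alternating form $\omega$, which may be degenerate. We denote its radical by $\rad V$. Bases are ordered. The Gram matrix of a basis $e=(e_1,\ldots,e_n)$ is $B_e=(\omega(e_i,e_j))$. For $g\in\GL_n(R)$, the basis $eg$ is given by $(eg)_j=\sum_i g_{ij}e_i$, so that $B_{eg}=g^TB_eg$. For $i\neq j$ and $s\in R$, we denote by $x_{ij}(s)$ the elementary matrix such that $ex_{ij}(s)$ is obtained from $e$ by replacing $e_i$ with $e_i+se_j$.

\section{Congruence invariants}\label{section:invariants}

\subsection{Mutations and moves}
We recall that the \emph{mutation} $\mu_k(B)=(b'_{ij})$ of a quiver $B$ at $k\in[n]$ is given by
$$b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\ b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+&\text{otherwise.}\end{cases}$$
Equivalently, if $B=B_e$, then $\mu_k(B)$ is the Gram matrix of the basis
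\begin{equation}\label{eq:mutation}
e'_k=-e_k,\qquad e'_i=e_i+[b_{ik}]_+e_k\quad(i\neq k).
\end{equation}

\begin{defi}[Congruence invariant]
Let $m\geq1$. A \emph{congruence invariant modulo $m$} is a function on the set of quivers which is constant on mutation classes and on residue classes modulo $m$. We write $B\approx_m B'$ if every such function takes the same value on $B$ and on $B'$.
\end{defi}

Thus $\approx_m$ is the equivalence relation generated by mutations and by congruence modulo $m$, and the congruence invariants modulo $m$ are precisely the functions of the $\approx_m$-class. Our task is to describe this relation.

\begin{defi}[Move]
The passage from a basis $e$ to the basis $ex_{ij}(s)$ is a \emph{move} if $s\in R\,\omega(e_i,e_j)$. Two bases $e,e'$ are \emph{equivalent}, written $e\sim e'$, if they are joined by a sequence of moves. For alternating matrices over $R$, we write $B\sim B'$ if a basis with Gram matrix $B$ is equivalent to a basis with Gram matrix $B'$.
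\end{defi}

A move $x_{ij}(s)$ does not change $\omega(e_i,e_j)$, so that its inverse is also a move. We shall often use the fact that whether $x_{ij}(s)$ is a move depends only on the two vectors $e_i$ and $e_j$.

\begin{lem}\label{lem:moves}
Let $B,B'$ be quivers. Then $B\approx_m B'$ if and only if there is a diagonal matrix $\varepsilon$ with diagonal entries $\pm1$ such that $\varepsilon B\varepsilon\sim B'$ over $\Z/p^N\Z$ for every prime power $p^N$ which exactly divides $m$.
\end{lem}
\begin{proof}
By \eqref{eq:mutation}, a mutation is a composition of moves and of a change of sign of one basis vector. Conversely, fix a residue class modulo $m$ and a vertex $k$. The class contains a quiver with $b_{jk}<0$ for all $j\neq k$, and its mutation at $k$ is the change of sign of $e_k$. Given $i\neq k$, the class also contains a quiver with $b_{ik}>0$ and $b_{jk}<0$ for $j\neq i,k$. Its mutation at $k$ is $x_{ik}(b_{ik})$ followed by the same change of sign. Every move $x_{ik}(s)$ over $\Z/m\Z$ is a power of $x_{ik}(b_{ik})$. Hence $\approx_m$ is generated by moves over $\Z/m\Z$ and changes of signs.

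A change of sign conjugates moves into moves, so that all the changes of signs can be performed first. Finally, by the Chinese remainder theorem, a move over $\Z/p^N\Z$ lifts to a move over $\Z/m\Z$ which is trivial modulo $m/p^N$.
\end{proof}

\subsection{The order of a quiver}
Let $B$ be an alternating matrix over a commutative ring $R$. A \emph{path} from $i$ to $j$ is a sequence $i=k_0,k_1,\ldots,k_r=j$ in $[n]$, and its \emph{weight} is $b_{k_0k_1}\cdots b_{k_{r-1}k_r}$. Let $\sigma_{ij}$ be the ideal of $R$ generated by the weights of the paths from $i$ to $j$. We have $\sigma_{ii}=R$, $\sigma_{ij}=\sigma_{ji}$ and $\sigma_{ik}\sigma_{kj}\subset\sigma_{ij}$, so that these ideals form a net in the sense of Borevich \cite{Borevich}. For $I\subset[n]$, we set
$$c_I=\sum_{i\in I,\ j\notin I}\sigma_{ij}=\sum_{i\in I,\ j\notin I}R\,b_{ij}.$$
In particular $c_{[n]}=0$.

\begin{defi}[Order and group of a matrix]\label{defi:order}
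The \emph{order} and the \emph{group} of $B$ are
\begin{align*}
\OO(B)&=\{g\in M_n(R)\mid g_{ij}\in\sigma_{ij}\text{ for all }i,j\},\\
G(B)&=\{g\in\OO(B)\mid \det g[I]\equiv1\bmod c_I^2\text{ for all non-empty }I\subset[n]\}.
\end{align*}
\end{defi}

The order $\OO(B)$ is the subalgebra of $M_n(R)$ generated by $B$ and the diagonal matrices. It is stable under transposition and it determines $G(B)$. For $g,h\in\OO(B)$, we have
\begin{equation}\label{eq:minors}
(gh)[I]\equiv g[I]\,h[I]\mod c_I^2.
\end{equation}Moreover, an element of $G(B)$ has determinant $1$, so that its inverse belongs to $\OO(B)$ by the Cayley--Hamilton theorem. Therefore $G(B)$ is indeed a group. It contains $x_{ij}(s)$ for every $s\in\sigma_{ij}$.

\begin{lem}\label{lem:necessary}
If $e\sim eg$, then $\OO(B_{eg})=\OO(B_e)$ and $g\in G(B_e)$.
\end{lem}
\begin{proof}
It suffices to consider a single move $g$. Then $g\in G(B_e)$, hence $B_{eg}=g^TB_eg\in\OO(B_e)$ and $\OO(B_{eg})\subset\OO(B_e)$. The inverse move gives the other inclusion.
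\end{proof}

\begin{exmp}\label{exmp:cycle}
By Lemma \ref{lem:necessary} and \eqref{eq:minors}, for every subset $I$ of even cardinality, the Pfaffian $\Pf B[I]$ is a mutation invariant up to sign and modulo $c_I^2$. Consider the quivers
$$B(a,b)=\left[\begin{array}{rrrr}0&a&0&5\\-a&0&5&0\\0&-5&0&b\\-5&0&-b&0\end{array}\right].$$
Then $B(1,117)$ and $B(9,13)$ have the same elementary divisors $1,1,142,142$, all their rows have greatest common divisor $1$, and they are congruent modulo $4$. However $c_{\{1,2\}}=5\Z$ and $1\not\equiv\pm9\bmod25$. Thus they are separated by an invariant modulo $25$.
\end{exmp}

\section{Reduction to the prime field}\label{section:reduction}
In this section, $p$ is any prime and $R=\Z/p^N\Z$. The ideals of $R$ form a chain, and the generators of a non-zero ideal $\sigma$ are the elements of $\sigma\setminus p\sigma$. We fix a basis $e$ with Gram matrix $B$ and we write $\OO=\OO(B)$ and $G=G(B)$.

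\subsection{Blocks and essential pairs}
The relation $\sigma_{ij}=R$ is an equivalence relation on $[n]$, whose classes we call the \emph{blocks}. These are the connected components of the graph having an edge between $i$ and $j$ whenever $b_{ij}\not\equiv0\bmod p$. If $I,J$ are blocks, then the ideal $\sigma_{ij}$ is the same for all $i\in I$ and $j\in J$. We denote it by $\sigma_{IJ}$.

\begin{defi}[Essential pair]
A pair of distinct blocks $(I,J)$ is \emph{essential} if $\sigma_{IJ}\neq0$ and if $\sigma_{IH}\sigma_{HJ}\subset p\sigma_{IJ}$ for every block $H\neq I,J$. In this case, we denote by $\pi_{IJ}$ the power of $p$ which generates $\sigma_{IJ}$.
\end{defi}

The blocks and the essential pairs depend only on $\OO$. We call a path from $i$ to $j$ a \emph{geodesic} if its vertices are distinct and if its weight is non-zero and generates $\sigma_{ij}$. Geodesics exist whenever $\sigma_{ij}\neq0$, and a subpath of a geodesic is a geodesic. In particular, a geodesic never returns to a block which it has left.

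Let $I\neq J$ be blocks with $\sigma_{IJ}\neq0$. If $(I,J)$ is essential, then a geodesic from $I$ to $J$ meets no other block. Otherwise $\sigma_{IJ}=\sigma_{IH}\sigma_{HJ}$ for a third block $H$, and any $i\in I$ and $j\in J$ are joined by a geodesic which meets $H$. Indeed, it suffices to concatenate two geodesics and to remove the cycles, each of which has invertible weight and therefore stays within one block.

We say that a basis $eg$ is \emph{regular} if $g\in G$ and $\OO(B_{eg})=\OO$.

\begin{lem}\label{lem:regular}
Let $g\in G$ and $B'=B_{eg}$. Then $eg$ is regular if and only if the following hold:
\begin{enumerate}
\item for every block $I$, the graph of $B'[I]$ modulo $p$ is connected;
\item for every essential pair $(I,J)$, some $b'_{ij}$ with $i\in I$ and $j\in J$ generates $\sigma_{IJ}$.
\end{enumerate}
\end{lem}
\begin{proof}
The necessity follows from the preceding discussion applied to $B'$. Conversely, since $B'\in\OO$, the ideals $\sigma'_{ij}$ of $B'$ are contained in those of $B$. The two conditions give equality within the blocks and for the essential pairs. Any other non-zero $\sigma_{IJ}$ is a product $\sigma_{IH}\sigma_{HJ}$ of strictly larger ideals, and we conclude by descending induction on the chain of ideals.
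\end{proof}

\subsection{The congruence kernel}
Let $\kk$ be the set of those $x\in\OO$ such that $x_{ij}\in p\sigma_{ij}$ whenever the blocks of $i$ and $j$ are equal or form an essential pair. By the definition of an essential pair, $\kk$ is a two-sided ideal of $\OO$. It is stable under transposition. We set
$$K=G\cap(1+\kk).$$
If $h\in K$ and $B'\in\OO$, then $h^TB'h-B'\in\kk$. Hence, by Lemma \ref{lem:regular}, right multiplication by $K$ preserves the regular bases. We shall prove that it preserves their equivalence classes.

The tool is the commutator identity
\begin{equation}\label{eq:commutator}
x_{ik}(u)\,x_{kj}(t)\,x_{ik}(-u)\,x_{kj}(-t)=x_{ij}(-ut),
\end{equation}
where $i,j,k$ are distinct. When the four factors are applied in turn to $e$, the pairing of the $i$-th and $k$-th vectors just before the third step is
\begin{equation}\label{eq:third}
\omega(e_i+ue_k,\,e_k+te_j)=b_{ik}+tb_{ij}+utb_{kj}.
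\end{equation}

\begin{lem}\label{lem:geodesic}
Let $i=k_0,\ldots,k_r=j$ be a geodesic with $r\geq1$ and let $s\in\sigma_{ij}$. Assume that $s\in p\sigma_{ij}$ or that $b_{k_{r-1}j}\in pR$. Then $ex_{ij}(s)$ is obtained from $e$ by moves involving only the indices $k_0,\ldots,k_r$.
\end{lem}
\begin{proof}
If $r=1$, then $x_{ij}(s)$ is a move. Let $r\geq2$, and set $k=k_1$ and $u=b_{ik}$. Since $\sigma_{ij}=u\sigma_{kj}$, we can write $s=-ut$, where $t\in\sigma_{kj}$ and the geodesic $k_1,\ldots,k_r$ satisfy the hypothesis of the lemma. In both cases of this hypothesis, $t\in pR$.

The first factor of \eqref{eq:commutator} is a move. By induction, the second one is a sequence of moves which do not involve the index $i$, and the fourth one is the reverse of this sequence. Since $b_{ij}\in uR$ and $t\in pR$, the pairing \eqref{eq:third} is the product of $u$ by a unit. Thus the third factor is also a move.
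\end{proof}

\begin{lem}\label{lem:elementary}
If $x_{ij}(s)\in K$, then $e\sim ex_{ij}(s)$.
\end{lem}
\begin{proof}
We may assume that $s\neq0$. If $s\in p\sigma_{ij}$, we apply Lemma \ref{lem:geodesic}. Otherwise, the blocks $I$ of $i$ and $J$ of $j$ are distinct and do not form an essential pair. Choose a geodesic from $i$ to $j$ which meets a third block, and write its end as
$$k',\,k,\,l_1,\ldots,l_h=j,$$
where $k$ is its last vertex outside $J$. Then $k\notin I$.

For $a=1,\ldots,h-1$ in turn, if the current value of $\omega(e_k,e_{l_{a+1}})$ does not generate $\sigma_{kj}$, we add $\omega(e_k,e_{l_a})e_{l_a}$ to $e_k$. Since $b_{kl_1}$ generates $\sigma_{kj}$ and the $b_{l_al_{a+1}}$ are units, these moves end with $\omega(e_k,e_j)$ generating $\sigma_{kj}$. They change $b_{k'k}$ by an element of $\sigma_{kj}\sigma_{k'j}\subset p\sigma_{k'k}$. For the new basis, $i,\ldots,k',k,j$ is therefore a geodesic whose last edge has its weight in $pR$, and Lemma \ref{lem:geodesic} allows us to apply $x_{ij}(s)$. The preparatory moves do not involve $e_i$ and do not modify $e_j$, so that we can now undo them.
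\end{proof}

\begin{lem}\label{lem:diagonal}
If $d=\operatorname{diag}(d_1,\ldots,d_n)\in G$, then $e\sim ed$.
\end{lem}
\begin{proof}
Choose a spanning tree of the complete graph on $[n]$ which minimises the sum of the $p$-adic valuations of the $b_{ij}$, the valuation of $0$ being $N$. Let $\{i,j\}$ be an edge of this tree and let $I$ be the component containing $i$ after this edge is removed. By minimality, $c_I=Rb_{ij}$. Thus the unit $u=\prod_{a\in I}d_a$ can be written $1+st$ with $s,t\in Rb_{ij}$. The identity
$$\begin{bmatrix}u&0\\0&u^{-1}\end{bmatrix}=\begin{bmatrix}1&0\\-t/u&1\end{bmatrix}\begin{bmatrix}1&s\\0&1\end{bmatrix}\begin{bmatrix}1&0\\t&1\end{bmatrix}\begin{bmatrix}1&-s/u\\0&1\end{bmatrix}$$
shows that four moves multiply $e_i$ by $u$ and $e_j$ by $u^{-1}$. This operation changes the entries of $B$ only by units, so that we can perform it for all the edges of the tree in turn. The result is $ed$, because a diagonal matrix of determinant $1$ is determined by the products of its entries over the sets $I$ above.
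\end{proof}

\begin{prop}\label{prop:kernel}
If $e'$ is a regular basis and $h\in K$, then $e'\sim e'h$.
\end{prop}
\begin{proof}
The three preceding lemmata hold for any regular basis, since $G$ and $K$ depend only on $\OO$. The diagonal entries of an element of $1+\kk$ are units. Clearing the rows of $h$ one after the other by column operations, we write $h$ as the product of a diagonal element of $K$ by elementary matrices lying in $K$. Each factor preserves regularity, and we apply Lemmata \ref{lem:diagonal} and \ref{lem:elementary}.
\end{proof}

\section{Connected bases over a prime field}\label{section:field}
In this section, $R=\F_p$. Two vectors of a basis are \emph{adjacent} if they are not orthogonal, and the basis is \emph{connected} if the resulting graph is connected. By Lemma \ref{lem:necessary}, moves preserve connectedness.

Propositions \ref{prop:odd} and \ref{prop:two} are close to results of \cite{BH1,BH2,J1,J2} and we claim no novelty for them. We give proofs because we need the statements for the bases themselves, and not only for their graphs.

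\subsection{Two lemmata}
\begin{lem}\label{lem:spread}
Let $e$ be a connected basis.
\begin{enumerate}
\item If $f$ is a non-zero linear form, then $e$ is equivalent to a basis none of whose vectors lies in $\ker f$.
\item If $l_1,\ldots,l_h$ is an induced path in the graph of $e$, then $e_{l_1}$ can be replaced by $e_{l_1}+\cdots+e_{l_h}$, using moves which involve only these indices.
\end{enumerate}
\end{lem}
\begin{proof}
As long as $f$ vanishes on some basis vector, there are adjacent $e_i,e_k$ with $f(e_i)=0\neq f(e_k)$, and we add $e_k$ to $e_i$. For the second assertion, we add $e_{l_2},\ldots,e_{l_h}$ to $e_{l_1}$ in this order.
\end{proof}

\begin{lem}\label{lem:rook}
Let $F$ be a field with at least three elements and let $A\subset F^r$ be an affine subspace, possibly empty. Then any two points of $F^r\setminus A$ are joined within $F^r\setminus A$ by a sequence of steps, each of which changes only one coordinate.
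\end{lem}
\begin{proof}
We use induction on the number of coordinates in which the two points $x,y$ differ, and we may assume that there are at least two. Choose two of them, and let $\alpha,\beta$ be the corresponding coordinates of $y-x$. We work in the coordinate plane through $x$ which they define, with origin $x$. If $(\alpha,0)$ or $(0,\beta)$ is not in $A$, we go to this point. Otherwise, $A$ meets the plane exactly in the line through these two points. Choosing $\alpha'\neq0,\alpha$, the sequence $(0,0),(\alpha',0),(\alpha',\beta),(\alpha,\beta)$ avoids this line.
\end{proof}

\subsection{Odd characteristic}
\begin{lem}\label{lem:step}
Assume that $p$ is odd. If $e$ and $ex_{ij}(s)$ are both connected, then they are equivalent.
\end{lem}
\begin{proof}
We may assume that $b_{ij}=0$. Apply Lemma \ref{lem:spread}(2) to the interior of a shortest path from $i$ to $j$. This produces a vector $e_k$ adjacent to both $e_i$ and $e_j$, by moves which involve neither $i$ nor $j$ and can be undone afterwards. In \eqref{eq:commutator} with $u=b_{ik}$, all four factors are then moves unless $1+tb_{kj}=0$, by \eqref{eq:third}. Thus $e$ is equivalent to all but at most one of the $p$ bases $ex_{ij}(s')$, where $s'\in\F_p$. The same is true of $ex_{ij}(s)$. As $p\geq3$, one of these bases is equivalent to both.
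\end{proof}

\begin{prop}\label{prop:odd}
Assume that $p$ is odd. If $e$ and $eg$ are connected and $\det g=1$, then $e\sim eg$.
\end{prop}
\begin{proof}
We argue by induction on $n$. The case $n=1$ is trivial, and for $n=2$ every elementary matrix is a move. Let $n\geq3$.

Call a basis \emph{good} if it is connected, if it has determinant $1$ with respect to $e$ and if its first $n-1$ vectors form a connected family. Every connected basis of determinant $1$ is equivalent to a good one. Indeed, a vector at distance $2$ from the first vector becomes adjacent to it when a common neighbour is added, so that all the other vectors can be made adjacent to the first one. The \emph{form} of a good basis is the last element $\xi$ of the dual basis. It belongs to the set $\Xi$ of non-zero linear forms on whose kernel $\omega$ is non-zero.

Two good bases with the same form $\xi$ are equivalent. Indeed, by induction, we can make their first $n-1$ vectors equal. The last vector ranges over the affine hyperplane $\xi=1$, and the basis is connected unless this vector lies in $(\ker\xi)^\perp$. We conclude by Lemmata \ref{lem:rook} and \ref{lem:step}.

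Now let $\xi,\xi'\in\Xi$ be linearly independent and set $W=\ker\xi\cap\ker\xi'$. Assume that $\omega|_W\neq0$ or that $n=3$. We claim that $\xi$ and $\xi'$ are \emph{linked}, meaning that they are the forms of two equivalent good bases. Choose $a,b\in V$ with $\xi(a)=0$, $\xi'(a)=-1$ and $\xi(b)=\xi'(b)=1$. For any basis $(w_c)$ of $W$, the bases
$$(w_1,\ldots,w_{n-2},a,b)\quad\text{and}\quad(w_1,\ldots,w_{n-2},a+b,b)$$
have last dual vectors $\xi$ and $\xi'$. If $\omega|_W\neq0$, we choose $w_1$ adjacent to all the other $w_c$, and we modify $a$ and $b$ by elements of $W$ so that $\omega(w_1,a)=\omega(w_1,b)=1$. Then $w_1$ is adjacent to all the other vectors of both bases. If $n=3$, then $w_1$ is adjacent to $a$ and to $a+b$ because $\xi,\xi'\in\Xi$, and both bases are connected as soon as $b\notin\rad V$. This is achieved by adding $w_1$ to $b$ if necessary. In both cases, the two bases are good after rescaling $w_1$, and the claim follows from Lemma \ref{lem:step}.

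Being linked is a transitive relation, and it remains to see that all the elements of $\Xi$ are linked. For $n=3$, the set $\Xi$ consists of the forms which do not vanish on the line $\rad V$, and two proportional ones are linked through a third one. Let $n\geq4$. Every element of $\Xi$ vanishes on some non-degenerate plane $\Pi$. The non-zero forms which vanish on $\Pi$ are all linked, since they span a space of dimension at least $2$. If two non-degenerate planes share a non-zero vector, then some non-zero form vanishes on both. Finally, given non-zero vectors $v\in\Pi$ and $v'\in\Pi'$ in two such planes, there is a vector $u$ orthogonal to neither of them, and we use the chain $\Pi,\langle v,u\rangle,\langle u,v'\rangle,\Pi'$.
\end{proof}

\subsection{Characteristic two}
Let $p=2$. For $v\in V$, we denote by $T_v$ the transvection $x\mapsto x+\omega(x,v)v$. We note that
\begin{equation}\label{eq:radical}
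T_vT_{v+z}(x)=x+\omega(x,v)z\quad\text{for }z\in\rad V.
\end{equation}

\begin{defi}[Roots and periods]
Let $e$ be a connected basis and let $\Gamma(e)$ be the group generated by the $T_{e_i}$. The set of \emph{roots} $\Delta(e)$ is the union of the $\Gamma(e)$-orbits of the $e_i$. The space of \emph{periods} is
$$P(e)=\{z\in\rad V\mid\Delta(e)+z=\Delta(e)\}.$$
\end{defi}

\begin{prop}\label{prop:two}
Let $e,e'$ be connected bases of $V$.
\begin{enumerate}
\item We have $e\sim e'$ if and only if $\Delta(e)=\Delta(e')$.
\item The roots of $e$ are exactly the vectors which occur in the bases equivalent to $e$.
\item The space $P(e)$ has codimension at most $1$ in $\rad V$.
\end{enumerate}
\end{prop}
\begin{proof}
A non-trivial move replaces some $e_i$ by $T_{e_j}(e_i)$, so that it changes neither $\Gamma(e)$ nor $\Delta(e)$. Applying $T_{e_j}$ to the whole basis is a sequence of moves, hence $\gamma e\sim e$ for all $\gamma\in\Gamma(e)$. This proves (2) and the necessity in (1). Three moves interchange two adjacent vectors, so that the ordering of a connected basis can be disregarded. The remaining assertions are clear for $n\leq2$, and we assume that $n\geq3$.

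By a theorem of Brown and Humphries \cite{BH2} (see also \cite{Seven}), every connected basis over $\F_2$ is equivalent to a basis whose graph is a tree. We may thus assume that the graphs of $e$ and $e'$ are trees. We distinguish two cases.

\smallskip
\emph{The tree of $e$ contains no subgraph of type $E_6$.} Let $v_1,\ldots,v_h$ be a longest path in it. All the other vertices are leaves attached to $v_2$ or to $v_{h-1}$. Identify the vectors of $\F_2^{h+1}$ with the subsets of $[h+1]$. Define a linear map $\partial:V\to\F_2^{h+1}$ by $\partial v_c=\{c,c+1\}$, sending the other leaves attached to $v_2$ to $\partial v_1$ and the remaining ones to $\partial v_h$. Then $\omega(x,y)$ is the parity of $|\partial x\cap\partial y|$, and the image of $\partial$ consists of the even subsets. Let $D$ be the set of vectors whose image has two elements. It is stable under moves. We claim that all the bases contained in $D$ are equivalent.

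Such a basis is the set of edges of a connected multigraph on $[h+1]$, and a move adds to an edge another edge having exactly one endpoint in common with it. Adding an edge $\{1,a\}$ to an edge $\{a,b\}$ repeatedly, we make all the edges contain $1$. If $x,x'$ both lie over $\{1,c\}$ with $c\geq3$ and if $y$ lies over $\{1,2\}$, then two moves replace $x'$ by $x'+y+x$, which lies over $\{1,2\}$. We thus reach a basis with one vector $x_c$ over $\{1,c\}$ for each $c\geq3$, the other vectors forming an affine basis of the fibre over $\{1,2\}$.

Let $y,y',y''$ denote distinct vectors of this affine basis. Two moves replace $x_c$ by $x_c+y+y'$, so that $x_c$ can be replaced by any vector of its fibre. Adding to $y$ the vectors $x_3,y',y'',x_3$ in turn, we replace it by $y+y'+y''$. Hence any two affine bases with a common point can be joined. Since any two points lie in a common affine basis, all the affine bases can be joined. This proves the claim.

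It follows that $\Delta(e)=D$ and that (1) holds in this case. Moreover $P(e)$ contains $\ker\partial$, and $\partial(\rad V)\subset\{\emptyset,[h+1]\}$. This gives (3).

\smallskip
\emph{The tree of $e$ contains a subgraph of type $E_6$.} Let $q$ be the quadratic form with polarisation $\omega$ such that $q(e_i)=1$ for all $i$. It takes the value $1$ on $\Delta(e)$. The span $U$ of the six vectors is the root lattice of type $E_6$ modulo $2$. It is non-degenerate, and the Weyl group has two orbits on $U\setminus\{0\}$, of sizes $36$ and $27$, distinguished by $q$. We claim that all the connected bases on which $q=1$ and which contain these six vectors are equivalent.

Write each other vector of such a basis as $x=u_x+w_x$ with $u_x\in U$ and $w_x\in U^\perp$. As long as some $u_x$ is zero, there are adjacent $x,y$ with $u_x=0\neq u_y$, and we add $y$ to $x$. So we can assume that all the $u_x$ are non-zero. Moves by the six vectors then replace $u_x$ by any non-zero vector of $U$ with the same value of $q$. Now $U$ contains two orthogonal hyperbolic pairs $(a,b)$ and $(a',b')$ for $q$. For any $\alpha,\beta,\gamma\in\F_2$, the distinct non-zero vectors $a+\alpha b$ and $\gamma b+a'+\beta b'$ have pairing $\gamma$, and $q$ takes on them the values $\alpha$ and $\beta$. Given $x\neq y$, we can thus arrange that $\omega(x,y)=1$ and $u_x\neq u_y$, and then add $y$ to $x$. Therefore $(w_x)$ can be changed into any basis of $U^\perp$, and the claim follows.

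In particular, every vector $v$ with $q(v)=1$ and with a non-zero component in $U$ is a root. If $v\in U^\perp\setminus\rad V$ and $q(v)=1$, we choose a root $x$ of the previous kind with $\omega(x,v)=1$. Then $v+x$ is a root, and so is $v=T_x(v+x)$. Hence $\Delta(e)=q^{-1}(1)\setminus\rad V$, and $P(e)$ is the kernel of the linear form $q|_{\rad V}$. This gives (3).

Assume finally that $\Delta(e')=\Delta(e)$, so that $\Gamma(e')=\Gamma(e)$. By the first case, we may assume that the tree of $e'$ also contains a subgraph of type $E_6$. The form $q$ induces a non-singular quadratic form on $V/P(e)$, which has dimension at least $6$. By Witt's theorem, an isometry of this space sends the six vectors of $e'$ to those of $e$. By the Cartan--Dieudonn\'e theorem, whose only exception over $\F_2$ is in dimension $4$, this isometry is a product of transvections $T_v$ with $q(v)=1$, see \cite{Taylor}. Replacing $e'$ by $\gamma e'$ for some $\gamma\in\Gamma(e)$, we can thus make the two families of six vectors equal modulo $P(e)$. Using \eqref{eq:radical} with $v\in U\cap\Delta(e)$ and $z\in P(e)$, we make them equal. The claim then gives $e\sim e'$.
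\end{proof}

\section{Gluing the blocks}\label{section:gluing}

\subsection{Gluing maps}
We return to the setting of Section \ref{section:reduction}, and we denote reduction modulo $p$ by a bar. For a block $I$, let $V_I\subset V/pV$ be the span of the $\bar e_i$ with $i\in I$, with the form induced by $\omega$.

Let $g\in G$ and $e'=eg$. Then $\bar e'_I=(\bar e'_i)_{i\in I}$ is a basis of $V_I$, of determinant $1$ with respect to $\bar e_I$.

\begin{defi}[Gluing maps and gluing forms]
Let $(I,J)$ be an essential pair. The \emph{gluing map} $S_{IJ}:V_I\to V_J$ and the \emph{gluing form} $C'_{IJ}:V_I\times V_J\to\F_p$ of $e'$ are the linear map and the bilinear form defined by
$$S_{IJ}(\bar e'_i)=\sum_{j\in J}\overline{(g_{ji}/\pi_{IJ})}\;\bar e_j,\qquad C'_{IJ}(\bar e'_i,\bar e'_j)=\overline{\omega(e'_i,e'_j)/\pi_{IJ}}.$$
\end{defi}

The gluing maps of $e$ are zero, and we denote its gluing forms by $C_{IJ}$. In the expansion of $\omega(e'_i,e'_j)$, the terms which involve a third block lie in $p\sigma_{IJ}$. Therefore
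\begin{equation}\label{eq:gluing}
C'_{IJ}(v,w)=C_{IJ}(v,w)+\omega(S_{IJ}v,w)+\omega(v,S_{JI}w).
\end{equation}
The bases $\bar e'_I$ and the gluing maps determine $g$ modulo $\kk$, hence the coset $gK$. By Lemma \ref{lem:regular}, the basis $e'$ is regular if and only if the $\bar e'_I$ are connected and the $C'_{IJ}$ are non-zero.

Consider a move $x_{ij}(s)$ applied to a regular basis $e'$, with $i\in I$ and $j\in J$. It acts on these data as follows:
\begin{enumerate}
\item[(a)] If $I=J$, it induces a move of $\bar e'_I$ and changes no gluing map. Every move of $\bar e'_I$ arises in this way.
\item[(b)] If $(I,J)$ is essential and $C'_{IJ}(\bar e'_i,\bar e'_j)\neq0$, it adds to $S_{IJ}$ a multiple of $\xi_i\otimes\bar e'_j$, where $(\xi_i)_{i\in I}$ is the basis dual to $\bar e'_I$. Every multiple arises in this way. The bases of the blocks and the other gluing maps are unchanged.
\item[(c)] In all the other cases, it belongs to $K$ and has no effect.
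\end{enumerate}

\subsection{The classification}
\begin{theorem}\label{theorem:local}
Let $R=\Z/p^N\Z$, let $g\in\GL_n(R)$ and $e'=eg$. If $p$ is odd, then $e\sim e'$ if and only if the condition {\rm(E1)} below holds. If $p=2$, then $e\sim e'$ if and only if {\rm(E1)}, {\rm(E2)} and {\rm(E3)} hold.
\begin{enumerate}
\item[(E1)] $\OO(B_{e'})=\OO(B_e)$ and $g\in G(B_e)$.
\item[(E2)] $\Delta(\bar e'_I)=\Delta(\bar e_I)$ for every block $I$.
\item[(E3)] For every essential pair $(I,J)$ such that $I=\{i\}$ has one element, the vector $S_{IJ}(\bar e_i)$ lies in the orbit of $0$ under the group generated by the affine involutions
$$v\longmapsto v+\bigl(C_{IJ}(\bar e_i,a)+\omega(v,a)\bigr)a\qquad(a\in\Delta(\bar e_J))$$
of $V_J$.
\end{enumerate}
\end{theorem}
\begin{proof}
The necessity follows from Lemma \ref{lem:necessary}, Proposition \ref{prop:two}, the list (a)--(c) and the formula \eqref{eq:gluing}, whose last term vanishes when $|I|=1$.

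Conversely, assume that the conditions hold. It suffices to reach from $e$ a basis with the same gluing maps as $e'$. Indeed, by (a) and Propositions \ref{prop:odd} and \ref{prop:two}, we can then make the bases of the blocks equal to the $\bar e'_I$, and we conclude by Proposition \ref{prop:kernel}. By (a) and (b), the unordered essential pairs can be treated one at a time.

So we fix an essential pair $(I,J)$. We call \emph{state} a pair of linear maps $(S,S')=(S_{IJ},S_{JI})$ for which the form $C$ given by the right-hand side of \eqref{eq:gluing} is non-zero. We have to join the state $(0,0)$ to the state of $e'$. Let $\Lambda$ be the set of vectors occurring in the bases of $V_J$ which are equivalent to $\bar e_J$. We first observe the following:
\begin{enumerate}
\item[$(*)$] If $a\in\Lambda$ and $C(-,a)\neq0$, then $\xi\otimes a$ can be added to $S$ for any $\xi\in V_I^*$.
\end{enumerate}
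Indeed, by (a) and Lemma \ref{lem:spread}(1), we can assume that $a$ belongs to the current basis of $V_J$ and that $C(-,a)$ vanishes on no vector of the current basis of $V_I$. We then use the moves (b), which do not change $C(-,a)$ because $\omega(a,a)=0$. The symmetric statement holds for $S'$.

Assume that $p=2$ and that one of the two blocks, say $I$, has one element. Then $\Lambda=\Delta(\bar e_J)$, and (E3) says precisely that the required $S$ is reached by steps $(*)$. The map $S'$ has no influence on $C$, and it can be changed arbitrarily by the symmetric statement. This settles this case.

In all the other cases, both $V_I^*$ and $V_J^*$ have at least three elements. We prove that any two states can then be joined.

Consider first two states $(S,S')$ and $(S+\xi_0\otimes a,S')$, where $a=\bar e_j$ for some $j\in J$. They have the same form $C(-,a)$, and by $(*)$ we may assume that it is zero. For the first state, choose a shortest path $j,l_1,\ldots,l_h$ in the graph of $\bar e_J$ such that $C(-,\bar e_{l_h})\neq0$, and set $b=\bar e_{l_1}+\cdots+\bar e_{l_h}$. Then $\omega(a,b)\neq0$ and $C(-,b)\neq0$. By Lemma \ref{lem:spread}(2), both $b$ and $a+b$ belong to $\Lambda$. For any $\xi\in V_I^*$, we can add $\xi\otimes(a+b)$ to $S$. This changes $C(-,b)$ into $C(-,b)+\omega(a,b)\xi$, and unless this form is zero we can then subtract $\xi\otimes b$. Thus the first state is joined to all but at most one of the pairs $(S+\xi\otimes a,S')$. The same is true of the second state. Since there are at least three such pairs, the two states are joined.

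Next, fix $S'$ and identify the $\F_p$-vector space $V_I^*$ with the field $F$ of the same cardinality. Writing $S=\sum_j\eta_j\otimes\bar e_j$, we view $S$ as a point $(\eta_j)$ of $F^J$. The equation $C=0$ prescribes the values of $\sum_j\omega(\bar e_j,\bar e_l)\eta_j$ for $l\in J$, so that it defines an affine subspace over $F$. By Lemma \ref{lem:rook} and the previous paragraph, any two states with the same $S'$ are joined. By symmetry, so are any two states with the same $S$.

Finally, let $(S,S')$ be any state. It suffices to find $S_1$ such that $(S_1,0)$ and $(S_1,S')$ are both states. If $\omega$ vanishes on $V_J$, then $C$ does not depend on the first component and any $S_1$ will do. Otherwise, the bilinear form $\omega(S_1-,-)$ takes at least $|V_I^*|\geq3$ values when $S_1$ varies, and at most two of them are excluded.
\end{proof}

We can now describe all the congruence invariants.

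\begin{theorem}\label{theorem:main}
Let $B,B'$ be quivers and let $m\geq1$. Compute the orders and the groups over $\Z/m\Z$. Then $B\approx_m B'$ if and only if $\OO(B)=\OO(B')$ and there exist a diagonal matrix $\varepsilon$ with diagonal entries $\pm1$ and an element $g\in G(B)$ such that:
\begin{enumerate}
\item $B'\equiv g^T(\varepsilon B\varepsilon)g\bmod m$;
\item if $m$ is even, then $g$ satisfies {\rm(E2)} and {\rm(E3)} with respect to a basis with Gram matrix $\varepsilon B\varepsilon$, modulo the largest power of $2$ dividing $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The matrices $B$ and $\varepsilon B\varepsilon$ have the same order and the same group. Over $\Z/m\Z$, these are the products of the orders and of the groups over the factors $\Z/p^N\Z$. The statement thus follows from Lemma \ref{lem:moves} and Theorem \ref{theorem:local}.
\end{proof}

\begin{rmq}
The sets of roots in (E2) were computed in the proof of Proposition \ref{prop:two}. The orbits in (E3) are orbits of the kind described in \cite{SSVZ,Seven}. Both conditions are tested in vector spaces over $\F_2$ of dimension at most $n$, whatever the modulus.
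\end{rmq}

\section{Applications}\label{section:applications}
We write $B\approx B'$ if $B\approx_m B'$ for all $m\geq1$.

\subsection{Primitive quivers}
We say that a quiver $B$ is \emph{primitive} if its graph is connected modulo every prime. Equivalently, $c_I=\Z$ for every non-empty proper subset $I$ of $[n]$. In this case there is only one block at each prime, and the group of $B$ over $\Z/m\Z$ is $\SL_n(\Z/m\Z)$.

Let $L=\Z^n$ be endowed with the form defined by $B$, let $e$ be its standard basis and $V=L/2L$. For $j\geq1$, we set
$$L_j=\{x\in L\mid\omega(x,L)\subset2^j\Z\},$$
and we denote by $\overline L_j$ its image in $V$. These images form a decreasing filtration of $\overline L_1=\rad V$.

\begin{defi}[Level]
The \emph{level} $\lambda(B)\in\{0,1,2,\ldots,\infty\}$ of a primitive quiver $B$ is the number of integers $j\geq1$ such that $\overline L_j\not\subset P(\bar e)$.
\end{defi}

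An invariant of this kind already appears in Janssen's classification of integral vanishing lattices \cite{J2}, of which the next result is the counterpart for quivers.

\begin{corol}\label{corol:primitive}
Let $B,B'$ be primitive quivers. Then $B\approx B'$ if and only if they have the same Smith normal form, $B\approx_2B'$ and $\lambda(B)=\lambda(B')$.
\end{corol}
\begin{proof}
If $B\approx B'$, then the cokernels of $B$ and $B'$ are isomorphic modulo every $m$, which gives the first condition. Modulo $2^j$, the change of basis provided by Theorem \ref{theorem:main} identifies both the spaces $\overline L_j$ and the sets of roots, which gives the third one.

Conversely, assume that the three conditions hold. By the normal form of integral alternating matrices, $B$ and $B'$ are the Gram matrices of two bases $e,e'$ of the same lattice $L$, which is the orthogonal sum of its radical and of planes. After a change of sign, we can assume that $e'$ has determinant $1$ with respect to $e$. We are free to replace $e'$ by its image under an isometry of $L$ of determinant $1$. By Theorem \ref{theorem:main}, it is enough to achieve $\Delta(\bar e')=\Delta(\bar e)$ in this way.

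We first make the spaces $P=P(\bar e)$ and $P'=P(\bar e')$ equal. Let $\lambda$ be the common level. If $\lambda=0$, both are $\rad V$. Otherwise, by Proposition \ref{prop:two}(3), they are the intersections of $\rad V$ with the kernels of two linear forms $\ell,\ell'$ on $V$.

Suppose that $\lambda$ is finite. The normal form shows that the linear forms on $V$ which vanish on $\overline L_{\lambda+1}$ are the reductions of the forms $2^{-\lambda}\omega(w,-)$ with $w\in L_\lambda$. Let $w,w'$ correspond to $\ell,\ell'$. As $\ell$ and $\ell'$ do not vanish on $\overline L_\lambda$, neither $w$ nor $w'$ lies in the radical of the form $2^{-\lambda}\omega$ on $L_\lambda/2L_\lambda$. Hence a product of at most two transvections of this space sends $w'$ to $w$. These transvections lift to the isometries $v\mapsto v+2^{-\lambda}\omega(v,x)x$ of $L$, where $x\in L_\lambda$, and the corresponding product sends $P'$ to $P$.

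Suppose that $\lambda=\infty$. Then there is a primitive vector $z$ in the radical of $L$ such that $\ell(\bar z)=\ell'(\bar z)=1$. Lift $\ell+\ell'$ to a linear form $h:L\to\Z$ with $h(z)=0$. The isometry $v\mapsto v+h(v)z$ sends $P'$ to $P$. All the isometries used so far have determinant $1$.

Now $P=P'$. Since $B\approx_2B'$, there is an isometry $\varphi$ of $V$ such that $\varphi(\Delta(\bar e'))=\Delta(\bar e)$. It preserves $P$. The radical of $V/P$ has dimension at most $1$. By \eqref{eq:radical} and the generation of symplectic groups by transvections, every isometry of $V/P$ is a product of transvections. Thus some product $u$ of transvections of $L$ agrees with $\varphi$ modulo $P$. As $\Delta(\bar e)+P=\Delta(\bar e)$, the map $u$ sends $\Delta(\bar e')$ to $\Delta(\bar e)$.
\end{proof}

\begin{exmp}
The quivers on three vertices with $(b_{12},b_{23},b_{13})$ equal to $(1,1,0)$ and to $(1,1,2)$ are primitive and satisfy the three conditions. Hence no congruence invariant separates them. They are not mutation-equivalent, since the first one is of type $A_3$ and the second one has a double arrow.
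\end{exmp}

\subsection{Arbitrary quivers}
\begin{corol}\label{corol:decidable}
There is an algorithm which, given two quivers $B$ and $B'$, decides whether $B\approx B'$.
\end{corol}
\begin{proof}
A matrix of signs $\varepsilon$ which satisfies Lemma \ref{lem:moves} for $m$ does so for all the divisors of $m$, and there are finitely many such matrices. Thus, if $B\approx B'$, a single $\varepsilon$ serves for all $m$. Trying each of them in turn, we are reduced to deciding whether $B\sim B'$ over $\Z/p^N\Z$ for all $p$ and $N$.

By (E1), it is necessary that $\OO(B)=\OO(B')$ over $\Z$, and that on each connected component the two matrices have the same Smith normal form and the same Pfaffian. We check this first. If it holds, then on each component the two matrices are congruent by an integral matrix of determinant $1$. By Theorem \ref{theorem:local}, this settles every odd prime which divides no non-zero entry of $B$ or $B'$.

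Let $p$ be one of the finitely many remaining primes. As soon as $N$ exceeds the $p$-adic valuations of all the non-zero ideals $\sigma_{ij}\subset\Z$, the blocks, the essential pairs and the forms $C_{IJ}$ do not depend on $N$. For $p=2$, the conditions (E2) and (E3) then restrict $g$ to a computable finite union of residue classes which does not depend on $N$ either. By Theorem \ref{theorem:local} and the compactness of $\Z_p$, we have $B\sim B'$ modulo all the powers of $p$ if and only if there is $g\in M_n(\Z_p)$ which satisfies $B'=g^TBg$, which belongs to the group of $B$ over $\Z_p$ and which, for $p=2$, lies in this union. This is a first-order sentence about $\Z_p$, and the first-order theory of $\Z_p$ is decidable \cite{AK}.
\end{proof}

Our arguments use the symmetry of the ideals $\sigma_{ij}$, which fails for valued quivers and in the presence of frozen vertices. We leave these cases open.

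\begin{prob}
Determine the congruence invariants of the mutation of skew-symmetrisable matrices with frozen rows.
\end{prob}

\end{document}
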